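\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,bm,mathrsfs}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\m}{^{-1}}
\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\ppmatrix}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\Leb}{Leb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Dual attractors]{An elementary approach to the attractors\\ of dual continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panti proved that the transposed inverse branches of a Farey-type map over an extended Hecke group satisfy the strong open set condition, and deduced the existence of the dual map and a product model for the natural extension. We give a short proof of the whole theorem. The dual attractor contains intervals because finitely many copies of it cover the half-line, its pieces do not overlap by a count of masses, and its boundary is negligible by the Lebesgue density theorem. Neither the separation theory of self-similar sets nor Poincar\'e series are needed.
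\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 11A55, 28A80, 37A40}

\maketitle

\section{Introduction}\label{sec1}

The Farey map belongs to a large family of slow continued fraction algorithms, namely interval maps with finitely many full branches induced by elements of an extended Hecke group. There is a classical recipe for finding the invariant density of such a map $F$: transpose the inverse branches to obtain a dual algorithm, and integrate the kernel $(1+xy)^{-2}$ over the domain of the latter; see~\cite{schweiger95}, \cite{arnouxschmidt19}. The delicate point is the domain. It has to be the attractor $K$ of the transposed branches, but the ranges of these may overlap, and $K$ may have uncountably many components~\cite[Example~4.5]{panti22}. It is not even evident that $K$ has positive measure.

The main theorem of Panti's paper~\cite[Theorem~3.4]{panti22} says that the recipe always works. The attractor is the closure of an open set $V$, whose images under the transposed branches are disjoint and fill $V$ up to a Lebesgue nullset; the dual map and the natural extension of $F$ are then at hand. The proof in~\cite{panti22} has two halves. In the first, the branches are linearized by a generalized Minkowski function, and $V$ is supplied by the theorems of Bandt and Graf~\cite{bandtgraf92} and of Schief~\cite{schief94}. As the linearization is singular, the statement on Lebesgue measure requires a second half, in which the divergence of the Poincar\'e series of the Hecke group is transferred to a submonoid through a normal form for words. For the modular group, Panti later extended the first half to graph-directed systems~\cite[Theorem~2.8]{panti24}, again by linearizing and invoking a separation theorem, this time that of Das and Edgar~\cite{dasedgar05}.

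In this note we take for $V$ the interior of $K$ and argue directly, on the basis of three observations.
\begin{itemize}
\item[(a)] Finitely many projective copies of $K$ cover $[0,\infty]$; hence $V$ is not empty.
\item[(b)] A set of positive measure that is mapped into itself by the branches has positive upper density at all but countably many points of $K$; hence it contains almost all of $K$.
\item[(c)] For a suitable measure of full support, the masses of the pieces of $K$ add up to the mass of $K$; hence the images of $V$ are disjoint.
\end{itemize}
Observation (a) replaces the separation theorems, and (b) replaces the Poincar\'e series. The latter also shows that the boundary of $K$ is a nullset, which is slightly more than is stated in~\cite{panti22}. Applied to the branches of $F$ itself, it gives the uniqueness of the invariant density, for which~\cite{panti22} refers to Thaler~\cite{thaler83}.

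Each of these arguments has ancestors. Obtaining interior points from a covering is familiar in the theory of self-affine tiles~\cite{bandt91}, \cite{lagariaswang96}, and our covering comes from the usual parsing of words by a maximal prefix code~\cite{berstel_et_al10}. The use of density points in (b) goes back to Knopp~\cite{knopp26}; null boundaries for strictly contracting systems are obtained in~\cite{lagariaswang96}, \cite{lauxu00}. The count in (c) is the standard one for tiles, and is carried out in the linearized model at the end of the proof of~\cite[Theorem~2.8]{panti24}. What we add is the remark that these simple devices suffice.

The note is organized as follows: in~\S\ref{sec2} we fix notation and prove~(b). In~\S\ref{sec3} we state the theorem and derive its dynamical items from the first one, which we prove in~\S\ref{sec4}. The results of~\cite{panti22} on H\"older exponents play no role in the main theorem, and we do not discuss them.

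\section{Notation and preliminaries}\label{sec2}

Fix an integer $m\ge3$, and let $\lambda=2\cos(\pi/m)$ and $\sigma_j=\sin(j\pi/m)/\sin(\pi/m)$. Thus $\sigma_0=\sigma_m=0$, while $\sigma_j=\sigma_{m-j}\ge1$ and $\sigma_j^2-\sigma_{j-1}\sigma_{j+1}=1$ for $1\le j\le m-1$. Written out explicitly, the matrices of~\cite[\S2]{panti22} are
\[
A_j=\begin{pmatrix}\sigma_j&\sigma_{j-1}\\ \sigma_{j+1}&\sigma_j\end{pmatrix}
\quad(1\le j\le m-1),\qquad
A_f=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
They are nonnegative, have determinant $\pm1$, and satisfy $A_fA_jA_f=A_j^T=A_{m-j}$. We let $\ppmatrix{a}{b}{c}{d}$ act on $[0,\infty]$ by $x\mapsto(ax+b)/(cx+d)$. Each of the above matrices maps $U=(0,\infty)$ diffeomorphically onto an open subinterval of $U$.

Let $\Sigma$ be the monoid with generators $1,\ldots,m-1,f$ and relations $fj=(m-j)f$, $ff=\emptyset$ (the empty word). Its elements have the normal form $\bm{s}=\bm{j}$ or $\bm{s}=\bm{j}f$, with $\bm{j}$ a word over $\set{1,\ldots,m-1}$; the length of $\bm{j}$ is the \emph{level} $l(\bm{s})$, an additive function. We extend $A$ multiplicatively to $\Sigma$. The rules $\sharp j=m-j$, $\sharp f=f$ define an involution of $\Sigma$ that reverses products, preserves levels, and satisfies $A_{\sharp\bm{s}}=A_{\bm{s}}^T$.

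We call $I_{\bm{s}}=A_{\bm{s}}[0,\infty]$ a \emph{cylinder} of level $l(\bm{s})$; note that $I_{\bm{j}f}=I_{\bm{j}}$. The intervals $I_j=[\sigma_{j-1}/\sigma_j,\sigma_j/\sigma_{j+1}]$ \emph{tile} $[0,\infty]$, that is, they cover it and have disjoint interiors. Hence every cylinder is tiled by $m-1$ cylinders of the next level.

\begin{lemma}\label{shrink}
The image of a cylinder of level $n$ under the homeomorphism $x\mapsto x/(1+x)$ from $[0,\infty]$ to $[0,1]$ has length at most $1/(n+1)$.
\end{lemma}
\begin{proof}
The image of $I_{\bm{j}}$ has length $1/(pr)$, where $p,r$ are the column sums of $A_{\bm{j}}$. For the empty word $p=r=1$. Multiplying on the right by any $A_j$ decreases neither $p$ nor $r$, and increases $p+r$ by at least~$1$. So at level $n$ we have $pr\ge p+r-1\ge n+1$.
\end{proof}

By an \emph{iterated function system} (IFS) we mean here a finite nonempty list $\ms{D}=(D_1,\ldots,D_q)$ of matrices $A_{\bm{s}}$ with $l(\bm{s})\ge1$. We write $\Phi_{\ms{D}}(E)=\bigcup_iD_i[E]$. By Lemma~\ref{shrink}, for each sequence $\omega$ over $\set{1,\ldots,q}$ the nested cylinders
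\begin{equation}\label{chain}
J_n=M_n[0,\infty],\qquad M_n=D_{\omega(0)}\cdots D_{\omega(n-1)},
\end{equation}
shrink to a point $\pi_{\ms{D}}(\omega)$, which depends continuously on $\omega$. The range of $\pi_{\ms{D}}$ is the \emph{attractor} $K_{\ms{D}}$; it is compact and fixed by $\Phi_{\ms{D}}$. A nonempty set $E$ with $\Phi_{\ms{D}}(E)\subseteq E$ contains $M_n[E]$ and so meets every $J_n$; therefore
\begin{equation}\label{closure}
K_{\ms{D}}\subseteq\overline{E}.
\end{equation}
Since every point of a set fixed by $\Phi_{\ms{D}}$ lies in a chain~\eqref{chain}, the attractor is the only nonempty closed fixed set. Our main tool is the measure-theoretic analogue of~\eqref{closure}.

\begin{lemma}\label{density}
Let $E\subseteq U$ be a Borel set of positive Lebesgue measure such that $\Phi_{\ms{D}}(E)\subseteq E$. Then $\Leb(K_{\ms{D}}\setminus E)=0$.
\end{lemma}
\begin{proof}
Discarding countably many points, consider $x=\pi_{\ms{D}}(\omega)$ which is not an endpoint of any cylinder, and let $J_n,M_n$ be as in~\eqref{chain}. As $J_{n+1}\subsetneq J_n$, these two intervals share at most one endpoint. If $J_n$ and $J_{n+2}$ shared an endpoint for all large $n$, then $J_{n+1}$ would share it too; that endpoint would thus be independent of $n$, and equal to $x$, which we excluded. Hence for infinitely many $n$ the matrix $P=D_{\omega(n)}D_{\omega(n+1)}$ maps $[0,\infty]$ onto an interval $[u,v]$ with $0<u<v<\infty$. We keep infinitely many such $n$ that give the same $P$.

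Let $(c,d)$ be the bottom row of $M_n$. We have $\abs{M_n'(t)}=(ct+d)^{-2}$ and $c,d\ge0$, so any two values of $\abs{M_n'}$ on $[u,v]$ have ratio at least $u^2/v^2$. Now $J_{n+2}=M_n[u,v]$ and $M_nP[E]\subseteq E\cap J_{n+2}$, whence
\[
\frac{\Leb(E\cap J_{n+2})}{\Leb(J_{n+2})}\ge
\frac{u^2}{v^2}\cdot\frac{\Leb(P[E])}{v-u}>0.
\]
The bound does not depend on $n$, and the intervals $J_{n+2}$ shrink to $x$. Thus $x$ is not a density point of $U\setminus E$. By the Lebesgue density theorem, almost every point of $U\setminus E$ is a density point of that set, and the lemma follows.
\end{proof}

\section{Slow continued fractions}\label{sec3}

\begin{definition}[{\cite[Definition~3.1]{panti22}}]\label{tree}
Take a finite tree of words over $\set{1,\ldots,m-1}$, rooted at the empty word, in which the root has $m-1$ children and every other node has either $m-1$ children or none. Replacing any number of its leaves $\bm{j}$ with $\bm{j}f$ gives a \emph{decorated tree}, with leaves $\bm{s}_1,\ldots,\bm{s}_q\in\Sigma$. The cylinders $I_{\bm{s}_1},\ldots,I_{\bm{s}_q}$ tile $[0,\infty]$, and the associated \emph{Farey-type map} $F$ equals $A_{\bm{s}_i}\m$ on $A_{\bm{s}_i}[U]$.
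\end{definition}

The IFS $\ms{A}=(A_{\bm{s}_1},\ldots,A_{\bm{s}_q})$ has attractor $[0,\infty]$, and all iterates of $F$ are defined on $U'=\bigcap_{n\ge1}\Phi_{\ms{A}}^n(U)$, whose complement is countable. From now on we let
\[
D_i=A_{\sharp\bm{s}_i}=A_{\bm{s}_i}^T,\qquad
\ms{D}=(D_1,\ldots,D_q),\qquad \Phi=\Phi_{\ms{D}},\qquad K=K_{\ms{D}},
\]
and we let $V$ be the interior of $K\cap U$.

\begin{example}
The ordinary Farey map has $m=3$ and leaves $1,2f$. Both $D_1(y)=1+y$ and $D_2(y)=1+1/y$ map $U$ onto $(1,\infty)$, so their ranges overlap completely. However $K=[1,\infty]$, and $D_1[V]=(2,\infty)$ is disjoint from $D_2[V]=(1,2)$. The covering in observation (a) is $[0,\infty]=K\cup A_f[K]$.
\end{example}

\begin{theorem}[Panti]\label{main}
The following statements hold for every decorated tree.
\begin{enumerate}
\item The IFS $\ms{D}$ satisfies the strong open set condition with respect to $V$. In detail:
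\begin{itemize}
\item[(1.1)] $\overline{V}=K$;
\item[(1.2)] the sets $D_i[V]$ are nonempty, open, contained in $V$, and pairwise disjoint;
\item[(1.3)] $\Leb(K\setminus\Phi(V))=0$; in particular $V\setminus\Phi(V)$ and the boundary of $K$ are nullsets.
\end{itemize}
\item Let $F_\sharp$ equal $D_i\m$ on $D_i[V]$. The set $V'=\bigcap_{n\ge1}\Phi^n(V)$ has full measure in $V$ and closure $K$, and on it $F_\sharp$ is a Markov map with full branches.
\item The measure $\ud\eta=(1+xy)^{-2}\ud x\ud y$ on $U\times V$ is infinite and $\sigma$-finite. The maps
\begin{align*}
F_e(x,y)&=(F(x),D_i(y))&&\text{for }x\in A_{\bm{s}_i}[U],\\
F_e\m(x,y)&=(A_{\bm{s}_i}(x),F_\sharp(y))&&\text{for }y\in D_i[V]
\end{align*}
preserve $\eta$ and are mutually inverse outside a nullset.
\item The first marginal $\mu$ of $\eta$ is, up to a constant factor, the only $\sigma$-finite absolutely continuous $F$-invariant measure. The natural extension of $(U,\mu,F)$ is $(U\times V,\eta,F_e)$.
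\item The measure $\ud\nu=y\m\ud y$ on $V$ is $F_\sharp$-invariant. The natural extension of $(V,\nu,F_\sharp)$ is $(U\times V,\eta,F_e\m)$.
\item Let $L=\ppmatrix{1}{0}{\lambda}{1}$. All of the above holds on $[0,\lambda\m]$, with $B_{\bm{s}}=LA_{\bm{s}}L\m$ in place of $A_{\bm{s}}$, the $L$-images of $U,V,K$ in place of these sets, and
\[
\ud\eta=\frac{\ud x\ud y}{\bigl(1-\lambda x-\lambda y+(\lambda^2+1)xy\bigr)^2},
\qquad
\ud\nu=\frac{\ud y}{(1-\lambda y)y}.
\]
\end{enumerate}
\end{theorem}

This is~\cite[Theorem~3.4]{panti22}, with (1.3) strengthened and the two models listed in the opposite order. The kernel on $[0,\infty]^2$ is printed as $(1-xy)^{-2}$ in the arXiv version of that paper; the proof of (6) shows that the plus sign is the one matching the density on $[0,\lambda\m]^2$.

The proof of (1) uses nothing beyond~\S\ref{sec2} and elementary measure theory. For (4) and (5) we need two textbook facts about Borel maps of standard $\sigma$-finite measure spaces.
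\begin{itemize}
\item[(A)] Let $T$ be nonsingular, and suppose that each set of positive measure is visited infinitely often by almost every orbit; in other words, $T$ is conservative and ergodic. Then, up to a constant factor, $T$ has at most one $\sigma$-finite absolutely continuous invariant measure~\cite[Proposition~1.2.2 and Theorem~1.5.6]{aaronson97}.
\item[(B)] Let $\varphi$ be a factor map from an invertible measure-preserving system $G$ to a system $T$. If the maps $\varphi\circ G^{-n}$, for $n\ge0$, separate the points of a set of full measure, then they identify $G$ with the inverse limit of $T$, so that $G$ is the natural extension of $T$; see~\cite{rohlin61}, \cite[\S3.1]{aaronson97}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main}(2)--(6), given (1)]
(2) Lemma~\ref{density} applies to each of the nonempty open sets $\Phi^n(V)$. Hence $V'$ has full measure in $V$, is dense in $V$, and has closure $K$. By (1.2), $\Phi$ commutes with intersections of subsets of $V$, so $\Phi(V')=V'$. Thus the sets $D_i[V']$ partition $V'$, and $F_\sharp$ maps each of them bijectively onto $V'$. In the same way, the sets $A_{\bm{s}_i}[U']$ partition $U'$.

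(3) Let $A_{\bm{s}_i}=\ppmatrix{a}{b}{c}{d}$. As $(x,y)$ runs over $U'\times V'$, the points
\[
(A_{\bm{s}_i}(x),y)\qquad\text{and}\qquad(x,D_i(y))
\]
run over the $i$th pieces of two partitions of $U'\times V'$. The map $F_e$ sends the first point to the second, and $F_e\m$ sends it back. So these maps are mutually inverse bijections of $U'\times V'$, and they preserve $\eta$ because
\[
\frac{\abs{A_{\bm{s}_i}'(x)}}{(1+A_{\bm{s}_i}(x)y)^2}
=\frac{1}{(axy+by+cx+d)^2}
=\frac{\abs{D_i'(y)}}{(1+xD_i(y))^2}.
\]
Since $\int_0^\infty(1+xy)^{-2}\ud x=1/y$, the second marginal of $\eta$ is $\nu$, while $\mu$ has a density with values in $(0,1/x]$. All three measures are therefore $\sigma$-finite.

To see that they are infinite, look at the leftmost and the rightmost leaf. Either one of them is undecorated, or their product is $1^pf(m-1)^rf=1^{p+r}$. In both cases some product of the $D_i$ equals $A_{m-1}^k$ or $A_1^k$, with $k\ge1$. Thus $V$ is mapped into itself by $y\mapsto y+k\lambda$, or by the conjugate of this translation under $y\mapsto1/y$, which preserves $y\m\ud y$. As $V$ contains an interval and the harmonic series diverges, $\nu(V)=\infty$.

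(4) and (5). The coordinate projections satisfy $\pi_1F_e=F\pi_1$ and $\pi_2F_e\m=F_\sharp\pi_2$, so $\mu$ and $\nu$ are invariant. Given a Borel set $W\subseteq U$ of positive measure and $N\ge0$, the set
\[
E=\set{x\in U':F^n(x)\in W\text{ for some }n\ge N}
\]
has positive measure and satisfies $\Phi_{\ms{A}}(E)\subseteq E$. By Lemma~\ref{density}, applied this time to $\ms{A}$, it has full measure in $U$. As $N$ is arbitrary, (A) gives the uniqueness of $\mu$.

Let $(x,y)\in U'\times V'$. For $n\ge0$, the point $\pi_1F_e^{-n-1}(x,y)$ lies in $A_{\bm{s}_i}[U]$ exactly when $F_\sharp^n(y)$ lies in $D_i[V]$. Hence the sequence $\bigl(\pi_1F_e^{-n}(x,y)\bigr)_{n\ge0}$ determines both $x$ and a sequence $\omega$ with $y=\pi_{\ms{D}}(\omega)$, and so it determines $(x,y)$. Symmetrically, $\bigl(\pi_2F_e^{n}(x,y)\bigr)_{n\ge0}$ determines $(x,y)$. Now apply (B) twice.

(6) The map $L$ is a homeomorphism from $[0,\infty]$ to $[0,\lambda\m]$, and a diffeomorphism between the interiors. Substituting $L\m(x)=x/(1-\lambda x)$ and $L\m(y)$ for $x$ and $y$ turns the two measures into $\bigl((1-\lambda x)(1-\lambda y)+xy\bigr)^{-2}\ud x\ud y$ and $\bigl((1-\lambda y)y\bigr)\m\ud y$, as stated.
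\end{proof}

\section{End of proof of Theorem~\ref{main}}\label{sec4}

It remains to prove (1), which we do by following the three observations of~\S\ref{sec1}.

\subsection*{The attractor contains an interval}
Let $h$ be the largest level of a leaf. If $\bm{s}\in\Sigma$ has level at least $h$, then its normal form begins with a leaf $\bm{j}$ of the undecorated tree, and $\bm{s}=\bm{j}\bm{t}=(\bm{j}f)(f\bm{t})$ for some $\bm{t}\in\Sigma$. Whatever the decoration, one of the $\bm{s}_i$ is thus a left factor of $\bm{s}$. By induction on the level, every element of $\Sigma$ is a possibly empty product of leaves $\bm{s}_i$, followed by a remainder of level less than $h$. Factoring $\sharp\bm{s}$ in this way and transposing, we obtain for every $\bm{s}\in\Sigma$
\[
A_{\bm{s}}=A_{\bm{r}}D_{i_1}\cdots D_{i_k},\qquad\text{with }l(\bm{r})<h\text{ and }k\ge0.
\]
Consequently $A_{\bm{s}}[K]\subseteq I_{\bm{s}}\cap A_{\bm{r}}[K]$. The finite union of the compact sets $A_{\bm{r}}[K]$, for $l(\bm{r})<h$, therefore meets every cylinder. It is dense by Lemma~\ref{shrink}, and so
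\[
\bigcup_{l(\bm{r})<h}A_{\bm{r}}[K]=[0,\infty].
\]
A finite union of nowhere dense sets is nowhere dense. Hence some $A_{\bm{r}}[K]$ contains an interval, and so does $K$; that is, $V\ne\emptyset$.

\subsection*{The interior fills the attractor}
Each $D_i[V]$ is a nonempty open subset of $K\cap U$, and hence of $V$. Thus $\Phi(V)\subseteq V$. Now~\eqref{closure} with $E=V$ gives (1.1), and Lemma~\ref{density} with $E=\Phi(V)$ gives (1.3).

\subsection*{The images are disjoint}
Let $\beta$ be the image of the uniform Bernoulli measure on sequences over $\set{1,\ldots,m-1}$ under the map $\pi_{(A_1,\ldots,A_{m-1})}$; this is the Minkowski measure of~\cite[\S5]{panti22}, carried over to $[0,\infty]$. A point lies in at most two cylinders of each level, so the fibers of that map have at most two elements. Hence $\beta$ has no atoms and $\beta(I_{\bm{s}})=(m-1)^{-l(\bm{s})}$. By Lemma~\ref{shrink}, every open set is tiled by the maximal cylinders it contains. Therefore $\beta$ is positive on nonempty open sets, and for all Borel sets $E$ we have
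\[
\beta(A_{\bm{s}}[E])=(m-1)^{-l(\bm{s})}\beta(E),
\]
because the two sides are atomless finite measures that agree on cylinders. Since $\sharp$ preserves levels and the cylinders $I_{\bm{s}_i}$ tile $[0,\infty]$, we get
\[
\sum_i\beta(D_i[K])=\beta(K)\sum_i\beta(I_{\bm{s}_i})=\beta(K)=\beta\Bigl(\bigcup_iD_i[K]\Bigr).
\]
So the sets $D_i[K]$ meet pairwise in $\beta$-nullsets. For $i\ne j$, the set $D_i[V]\cap D_j[V]$ is then open and $\beta$-null, hence empty. This settles (1.2) and proves Theorem~\ref{main}.\qed

\end{document}
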